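\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bfseries Remark}
\newtheorem{definition}[theorem]{\bfseries Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Topological freeness: a short proof]{A short proof of the characterization of topological freeness for $*$-commuting covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,P,\theta)$ be an irreversible $*$-commutative dynamical system of finite type. By a theorem of Stammeier, its topological freeness is equivalent to each of three properties of the C*-algebra $\CO[X,P,\theta]$: non-zero ideals meet $C(X)$, the representation on $\ell^2(X)$ is faithful, and $C(X)$ is maximal abelian. We give a short proof directly from the defining relations. It rests on the fact that the representation on $\ell^2(X)$ is always faithful on the core. Product systems, groupoids, auxiliary representations and norm estimates are not needed.
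\end{abstract}

\maketitle

\section*{Introduction}

\noindent For a homeomorphism of a compact Hausdorff space $X$, the inclusion $C(X)\subset C(X)\rtimes\Z$ remembers whether the non-periodic points are dense. They are dense exactly when $C(X)$ has non-zero intersection with all non-zero ideals, and also exactly when $C(X)$ is a maximal abelian subalgebra, or masa. The same holds for actions of amenable discrete groups, with topological freeness as the dynamical condition, see \cite{KT,AS}.

If the homeomorphism is replaced by a covering map, the implementing unitary becomes an isometry. Ruy Exel and Anatoly Vershik proved that topological freeness still yields the ideal intersection property \cite[Theorem 10.3]{EV}. Toke Meier Carlsen and Sergei Silvestrov obtained the full equivalence and added a fourth condition, the faithfulness of a representation on $\ell^2(X)$, see \cite[Theorem 6]{CS}. Nicolai Stammeier then extended their result to countable families of $*$-commuting covering maps. The purpose of this note is to simplify the proof of his main theorem:

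\begin{maintheorem}[\cite{Sta}]
For every irreversible $*$-commutative dynamical system of finite type $(X,P,\theta)$, these four conditions are equivalent:
\begin{enumerate}[\upshape(1)]
\item The action $\theta$ is topologically free.
\item The only ideal $I$ of $\CO[X,P,\theta]$ with $I\cap C(X)=0$ is $I=0$.
\item The natural representation $\varphi$ of $\CO[X,P,\theta]$ on $\ell^2(X)$ is injective.
\item The subalgebra $C(X)$ of $\CO[X,P,\theta]$ is maximal abelian.
\end{enumerate}
\end{maintheorem}

\noindent Since $\varphi$ can have a kernel, the proofs known to us rely on some other model of $\CO[X,P,\theta]$ that is always faithful. In \cite{Sta}, the algebra is identified with the Cuntz-Nica-Pimsner algebra of a product system. A gauge-invariant uniqueness theorem for such algebras then provides a faithful representation on $\ell^2(X\times P^{-1}P)$, and (4) comes out of a local analysis of its matrix coefficients. Condition (2) is treated separately, by norm estimates for a conditional expectation $G$ onto $C(X)$ for which only a weak form of faithfulness is established. For a single transfer operator, the later work of Krzysztof Bardadyn, Bartosz Kwa\'sniewski and Andrei Lebedev \cite{BKL} also passes through Cuntz-Pimsner algebras and $\ell^2(X\times\Z)$.

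The other available model is a groupoid. Here one has to identify $\CO[X,P,\theta]$ with the full C*-algebra of the transformation groupoid, compare \cite{ER}, and to know that this groupoid is amenable, see \cite[Lemma 3.5]{SW} for $P=\N^k$. After that, general results on reduced groupoid C*-algebras apply, see \cite{Ren}, \cite[Proposition 5.5]{BCFS} and \cite[Proposition 4.23]{CN}.

Our observation is that no faithful model is required. It is enough that $\varphi$ itself is injective on the core, and this takes a few lines, see Proposition~\ref{prop:core}. This one fact serves both directions of the theorem. On the one hand, it shows that averaging over the gauge action and then taking the diagonal on $\ell^2(X)$ gives a \emph{faithful} expectation $G$. For topologically free systems, (2) and (4) then follow from a single computation with states, Lemma~\ref{lem:states}. On the other hand, it allows us to verify homogeneous identities on $\ell^2(X)$. So the element that refutes (3) in the absence of topological freeness automatically refutes (4).

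The individual tools are not ours. The material of Section~\ref{sec:algebra} and the filtration of the core appear in \cite{EV,CS,Sta}. Proving injectivity on the core along a filtration goes back to Joachim Cuntz \cite{Cun} and is the usual first step towards gauge-invariant uniqueness. A description of $G$ as a diagonal, on the larger Hilbert space, is found in \cite{CS,Sta,BKL}, and the element $fs_ps_q^*f$ used for the converse is taken from \cite{CS,Sta}. Extending point evaluations is the method of Robert Archbold and Jack Spielberg \cite{AS}. We use it in the form given by Gabriel Nagy and Sarah Reznikoff \cite{NR}, see also \cite{BNR}. In their language, we show that (1) makes $C(X)$ a pseudo-diagonal, and our deduction of (2) and (4) reproves a special case of \cite[Theorem 3.1]{NR}.

None of these works is invoked in the proofs below. Beyond the first facts on states and $*$-homomorphisms, we only use partitions of unity, Haar measure on a compact abelian group, and Baire's theorem.

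\section{The dynamical systems and their C*-algebras}\label{sec:algebra}

\noindent In this section we recall from \cite{Sta} the objects that occur in Theorem~\ref{thm:main}. To keep the note self-contained, we also check that $\varphi$ exists. Ideals are always closed and two-sided.

Two commuting maps $\sigma,\tau\colon X\to X$ are said to \emph{$*$-commute} if, whenever $\sigma(x)=\tau(y)$, exactly one $z\in X$ satisfies $\tau(z)=x$ and $\sigma(z)=y$.

\begin{definition}\label{def:system}
Let a countably generated free abelian monoid $P$ act on a compact Hausdorff space $X$ by surjective local homeomorphisms $\theta_p$. We call $(X,P,\theta)$ an \emph{irreversible $*$-commutative dynamical system of finite type} if
\begin{enumerate}[(A)]
\item for each $p\in P$, the number $N_p:=|\theta_p^{-1}(x)|$ does not depend on $x$, and
\item $\theta_p$ and $\theta_q$ $*$-commute precisely when $p$ and $q$ are relatively prime.
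\end{enumerate}
\end{definition}

\noindent Fix such a system. By compactness, each $\theta_p$ is a covering with finitely many sheets, and $N_{pq}=N_pN_q$. Hence we can define maps $\alpha_p,L_p\colon C(X)\to C(X)$ by
\[\alpha_p(f)=f\circ\theta_p,\qquad L_p(f)(x)=N_p^{-1}\sum_{y\in\theta_p^{-1}(x)}f(y).\]
A finite family of pairs $(f_i,g_i)$ in $C(X)$ satisfies the \emph{reconstruction formula} for $p$ if $\sum_i f_i\,\alpha_p(L_p(g_if))=f$ for all $f\in C(X)$.

\begin{definition}\label{def:algebra}
Let $\CO=\CO[X,P,\theta]$ be the universal unital C*-algebra generated by $C(X)$ and isometries $(s_p)_{p\in P}$ such that $s_{1_P}=1$, $s_ps_q=s_{pq}$, and
\begin{enumerate}[(I)]
\item $s_pf=\alpha_p(f)s_p$ for $f\in C(X)$,
\item $s_p^*fs_p=L_p(f)$ for $f\in C(X)$,
\item $s_p^*s_q=s_qs_p^*$ for relatively prime $p$ and $q$,
\item $\sum_i f_is_ps_p^*g_i=1$ if $(f_i,g_i)$ satisfies the reconstruction formula for $p$.
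\end{enumerate}
\end{definition}

\noindent By (IV) for $p=1_P$, the constant function $1$ is the unit of $\CO$.

\begin{lemma}\label{lem:pou}
The reconstruction formula for $p$ is equivalent to
\begin{equation}\label{eq:rec}
\sum_i f_i(y)g_i(x)=N_p\,\delta_{xy}\qquad\text{whenever }\theta_p(x)=\theta_p(y).
\end{equation}
Moreover, for each $p\in P$ there are finitely many $\nu_i\in C(X)_+$ with
\begin{equation}\label{eq:pou}
\sum_i\nu_i^2=N_p\qquad\text{and}\qquad\sum_i\nu_is_ps_p^*\nu_i=1.
\end{equation}
\end{lemma}
\begin{proof}
At the point $y$, the formula reads $N_p^{-1}\sum_x\sum_i f_i(y)g_i(x)f(x)=f(y)$, where $x$ runs through $\theta_p^{-1}(\theta_p(y))$. The values of $f$ on this finite set are arbitrary, which gives the first claim. Now take a finite partition of unity $(v_i)$ subordinate to open sets on which $\theta_p$ is injective, and put $\nu_i=(N_pv_i)^{1/2}$. Then $f_i=g_i=\nu_i$ satisfy \eqref{eq:rec}, so (IV) applies.
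\end{proof}

\noindent Let $(\xi_x)_{x\in X}$ be the standard basis of $\ell^2(X)$. For an operator $T$ on this space, we write $T(y,x)$ for the coefficient of $\xi_y$ in $T\xi_x$.

\begin{proposition}\label{prop:rep}
There is a representation $\varphi$ of $\CO$ on $\ell^2(X)$ sending $f$ and $s_p$ to the operators
\[M_f\xi_x=f(x)\xi_x\qquad\text{and}\qquad S_p\xi_x=N_p^{-1/2}\sum_{y\in\theta_p^{-1}(x)}\xi_y.\]
It is injective on $C(X)$, and
\begin{equation}\label{eq:matrix}
\varphi(fs_ps_q^*g)(y,x)=
\begin{cases}N_{pq}^{-1/2}f(y)g(x)&\text{if }\theta_p(y)=\theta_q(x),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
The vectors $S_p\xi_x$ are orthonormal, so $S_p$ is an isometry, and $S_p^*\xi_y=N_p^{-1/2}\xi_{\theta_p(y)}$. Applying both sides to $\xi_x$ verifies $S_pS_q=S_{pq}$, (I) and (II). In the same way, the matrix of $M_fS_pS_q^*M_g$ is the right-hand side of \eqref{eq:matrix}. Together with \eqref{eq:rec}, this yields (IV). If $\theta_p$ and $\theta_q$ $*$-commute, then $\theta_p$ maps $\theta_q^{-1}(x)$ bijectively onto $\theta_q^{-1}(\theta_p(x))$. This means $S_p^*S_q\xi_x=S_qS_p^*\xi_x$, so (III) holds. Finally, $M_f=0$ forces $f=0$.
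\end{proof}

\section{The core and a faithful conditional expectation}\label{sec:core}

\noindent This section identifies a part of $\CO$ on which $\varphi$ is injective regardless of the dynamics, and derives the expectation $G$ from it. For $p,q\in P$, let
\[B_{p,q}:=\Span\{fs_ps_q^*g\mid f,g\in C(X)\}.\]

\begin{lemma}\label{lem:span}
For all $p,q,r\in P$, we have
\[B_{p,q}^*=B_{q,p},\qquad B_{p,q}B_{q,r}\subset B_{p,r},\qquad B_{p,q}\subset B_{pr,qr}.\]
The spaces $B_{p,q}$ span a dense $*$-subalgebra of $\CO$.
\end{lemma}
\begin{proof}
The equality is clear. With $(\nu_i)$ as in \eqref{eq:pou} for $r$, the two inclusions follow from
\[s_ps_q^*\,f\,s_qs_r^*=\alpha_p(L_q(f))\,s_ps_r^*\]
and
\[s_ps_q^*=\sum_i s_p\,\nu_is_rs_r^*\nu_i\,s_q^*=\sum_i\alpha_p(\nu_i)\,s_{pr}s_{qr}^*\,\alpha_q(\nu_i).\]
Consequently $B_{p,q}B_{r,t}\subset B_{pr,qr}B_{qr,qt}\subset B_{pr,qt}$. So the span is a $*$-algebra, and it contains the generators.
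\end{proof}

\noindent In particular, the closures $\CF_p:=\overline{B_{p,p}}$ form an upward directed family of C*-algebras. The C*-algebra $\CF:=\overline{\bigcup_p\CF_p}$ is called the \emph{core}.

\begin{proposition}\label{prop:core}
The representation $\varphi$ is injective on $\CF$ and on each $B_{p,q}$.
\end{proposition}
\begin{proof}
Let $a\in\CF_p\cap\ker\varphi$ and take $(\nu_i)$ as in \eqref{eq:pou}. By (II) and continuity, $a_{ij}:=s_p^*\nu_i\,a\,\nu_js_p$ belongs to $C(X)$. It also belongs to $\ker\varphi$, so it vanishes. Therefore
\[a=\sum_{i,j}\nu_is_p\,a_{ij}\,s_p^*\nu_j=0.\]
Thus $\varphi$ is isometric on each C*-algebra $\CF_p$, and hence on $\CF$. If $c\in B_{p,q}\cap\ker\varphi$, then $c^*c\in\CF_q\cap\ker\varphi$, so $c=0$.
\end{proof}

\noindent Let $H=P^{-1}P$ be the enveloping group of $P$. For a character $\chi\in\widehat H$, the relations in Definition~\ref{def:algebra} are unchanged if $s_p$ is replaced by $\chi(p)s_p$. This defines the gauge action $\gamma$ of the compact group $\widehat H$ on $\CO$. On $B_{p,q}$, the automorphism $\gamma_\chi$ is multiplication by $\chi(pq^{-1})$, so $\chi\mapsto\gamma_\chi(a)$ is continuous for all $a\in\CO$. Integration against normalized Haar measure gives a positive contraction
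\[E(a):=\int_{\widehat H}\gamma_\chi(a)\,d\chi.\]
It fixes $B_{p,p}$ pointwise and annihilates $B_{p,q}$ for $p\neq q$, so it takes values in $\CF$. It is also faithful. Indeed, if $a\geq0$ and $\psi$ is a state with $\psi(a)>0$, then $\chi\mapsto\psi(\gamma_\chi(a))$ is continuous, non-negative and non-zero, whence $\psi(E(a))>0$.

\begin{corollary}\label{cor:G}
The formula $G(a)(x):=\varphi(E(a))(x,x)$ defines a contractive projection $G$ of $\CO$ onto $C(X)$ with
\begin{equation}\label{eq:G}
G(fs_ps_q^*g)=\delta_{pq}\,N_p^{-1}fg.
\end{equation}
It is faithful: $G(a^*a)=0$ implies $a=0$.
\end{corollary}
\begin{proof}
Clearly $G$ is a linear contraction into $\ell^\infty(X)$, and \eqref{eq:G} follows from \eqref{eq:matrix}. So $G$ fixes $C(X)$ pointwise, and its range is $C(X)$ by Lemma~\ref{lem:span}. If $G(a^*a)=0$, then $\varphi(E(a^*a))$ is a positive operator with zero diagonal, and hence is zero. Proposition~\ref{prop:core} gives $E(a^*a)=0$, so $a=0$.
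\end{proof}

\section{Characterizing topological freeness with states}\label{sec:main}

\noindent We now bring in the dynamics. The only preparation needed for Theorem~\ref{thm:main} is that evaluation at an aperiodic point has just one extension to a state of $\CO$. For group actions, compare \cite[Section 2]{NR}.

\begin{definition}
The action $\theta$ is \emph{topologically free} if, for $p\neq q$, the maps $\theta_p$ and $\theta_q$ agree on no non-empty open subset of $X$. A point $x\in X$ is \emph{aperiodic} if $\theta_p(x)\neq\theta_q(x)$ for all $p\neq q$.
\end{definition}

\begin{lemma}\label{lem:states}
Let $x\in X$ be aperiodic and let $\omega$ be a state of $\CO$ with $\omega(f)=f(x)$ for all $f\in C(X)$. Then $\omega(a)=G(a)(x)$ for all $a\in\CO$.
\end{lemma}
\begin{proof}
As $\omega(|f-f(x)|^2)=0$, the Cauchy-Schwarz inequality gives
\[\omega(fag)=f(x)\,\omega(a)\,g(x)\qquad\text{for }f,g\in C(X),\ a\in\CO.\]
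By Lemma~\ref{lem:span} and \eqref{eq:G}, it thus suffices to show $\omega(s_ps_q^*)=\delta_{pq}N_p^{-1}$. Applying $\omega$ to \eqref{eq:pou}, we get $N_p\,\omega(s_ps_p^*)=1$. For $p\neq q$, choose $f\in C(X)$ with $f(\theta_p(x))=1$ and $f(\theta_q(x))=0$. Then (I) and its adjoint yield
\[\omega(s_ps_q^*)=\omega(\alpha_p(f)s_ps_q^*)=\omega(s_ps_q^*\alpha_q(f))=0.\qedhere\]
\end{proof}

\begin{theorem}[\cite{Sta}]\label{thm:main}
For every irreversible $*$-commutative dynamical system of finite type $(X,P,\theta)$, these four conditions are equivalent:
\begin{enumerate}[\upshape(1)]
\item The action $\theta$ is topologically free.
\item The only ideal $I$ of $\CO[X,P,\theta]$ with $I\cap C(X)=0$ is $I=0$.
\item The natural representation $\varphi$ of $\CO[X,P,\theta]$ on $\ell^2(X)$ is injective.
\item The subalgebra $C(X)$ of $\CO[X,P,\theta]$ is maximal abelian.
\end{enumerate}
\end{theorem}
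\begin{proof}
Since $\ker\varphi\cap C(X)=0$, (2) implies (3). We show that (1) implies (2) and (4), and then that (3) and (4) both fail if (1) does.

Assume (1). The sets $\{x\mid\theta_p(x)=\theta_q(x)\}$ with $p\neq q$ are closed, have empty interior, and are countable in number. By Baire's theorem, the aperiodic points are dense. In view of Corollary~\ref{cor:G}, an element $a\in\CO$ is therefore zero as soon as $G(a^*a)(x)=0$ for every aperiodic $x$.

To obtain (2), let $I$ be an ideal with $I\cap C(X)=0$, let $a\in I$, and let $x$ be aperiodic. As $C(X)$ embeds unitally into $\CO/I$, evaluation at $x$ extends to a state of $\CO/I$, that is, to a state $\omega$ of $\CO$ vanishing on $I$. Lemma~\ref{lem:states} gives $G(a^*a)(x)=\omega(a^*a)=0$. Hence $a=0$.

To obtain (4), let $b\in\CO$ commute with $C(X)$ and put $a=b-G(b)$. The operator $\varphi(a)$ commutes with every $M_f$, so it is diagonal because $C(X)$ separates points. For aperiodic $x$, Lemma~\ref{lem:states} applies to the vector state $\omega=\varphi(\cdot)(x,x)$ and gives
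\[G(a^*a)(x)=\omega(a^*a)=|\omega(a)|^2=|G(a)(x)|^2=0.\]
Hence $b=G(b)\in C(X)$.

Now assume that (1) fails, so that $\theta_p$ and $\theta_q$ agree on a non-empty open set $U$ for some $p\neq q$. After shrinking $U$, they are injective on $U$. Choose a non-zero $f\in C(X)$ vanishing outside $U$ and put $w=fs_ps_q^*f$. For $x,y\in U$, we have $\theta_p(y)=\theta_q(x)$ if and only if $x=y$. So \eqref{eq:matrix} shows that
\[\varphi(w)=\varphi\big(N_{pq}^{-1/2}f^2\big)\neq0.\]
As $w\neq0$ and $G(w)=0$, we have $w\notin C(X)$. The displayed equality therefore refutes (3). It also shows that, for each $g\in C(X)$, the element $wg-gw$ of $B_{p,q}$ lies in $\ker\varphi$. By Proposition~\ref{prop:core}, $wg=gw$. This refutes (4).
\end{proof}

\begin{remark}
Condition (B) of Definition~\ref{def:system} was needed only to check (III) for the operators $S_p$, and no argument made use of (III). If both are omitted, the same proof gives the theorem for any countable, cancellative, commutative monoid $P$ acting by surjective local homeomorphisms that satisfy (A). Omitting (III) does not change the algebra when (B) holds. Indeed, for relatively prime $p$ and $q$, the element $s_p^*s_q-s_qs_p^*$ lies in $B_{q,p}\cap\ker\varphi$ by the proofs of Lemma~\ref{lem:span} and Proposition~\ref{prop:rep}, so it vanishes by Proposition~\ref{prop:core}.
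\end{remark}

\end{document}
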